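\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\sL}{\mathsf L}
\newcommand{\sW}{\mathsf W}
\newcommand{\sC}{\mathsf C}
\newcommand{\sBV}{\mathsf{BV}}
\newcommand{\sTV}{\mathsf{TV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\OT}{{\Omega_T}}
\newcommand{\ET}{\mathcal E_T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\uv}{\underline v}
\newcommand{\ov}{\overline v}

\title{Discontinuous nonlocal conservation laws via the primitive\\[4pt]
\large A short proof of existence, uniqueness and representation}
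\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Keimer and Pflug on
nonlocal conservation laws whose velocity carries a spatial factor that is merely
bounded and bounded away from zero. It states that weak solutions in
$\sC([0,T];\sL^1_\loc)\cap\sL^\infty$ exist for small times, are unique, and are
given by characteristics. We work with the primitive of the density. One chain rule
and one integration by parts then give an inequality from which both existence and
uniqueness follow. No stability theory for discontinuous ODEs and no smoothing of
the data are needed.
\end{abstract}

\section{Introduction}\label{sec:intro}
This note is concerned with the equation
\begin{equation}\label{eq:main}
 q_t+\big(v(x)V(\gamma*q)\,q\big)_x=0
\end{equation}
on the real line. The \textbf{rough factor} $v$ is measurable and lies between two
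positive constants, the \textbf{speed law} $V$ is locally Lipschitz, and the
\textbf{kernel} $\gamma$ is integrable and of bounded variation. The main theorem of
Keimer and Pflug \cite[Thm.~3.1]{KP} says that each bounded initial datum gives rise,
for a short time, to exactly one weak solution, with no entropy condition imposed. It
also gives a formula for this solution. We reprove the full statement as
Theorem~\ref{theo:main}.

Solving nonlocal conservation laws by a fixed point along characteristics goes back
to \cite{CKW,KP17}. For $v\equiv1$, kernels of bounded variation are treated in
\cite{CDKP} and, in several dimensions, in \cite{CCS}. Entropy solutions for a factor
with a jump are studied in \cite{CC}. For general $v$ we know of no proof other than
the one in \cite{KP}, to which the later papers \cite{KP22,KP26} refer for
well-posedness. Most of the work in that proof concerns the characteristic equation
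\begin{equation}\label{eq:ode}
 x'(t)=v(x(t))\,\lambda(t,x(t)),\qquad\lambda=V(\gamma*q).
\end{equation}

Our argument rests on three observations. First, $q$ is a bounded weak solution
exactly when it has a Lipschitz primitive $Q$ with $Q_t+v\lambda Q_x=0$ almost
everywhere. Such a function can be differentiated along characteristics, however
rough $v$ is. Second, for two such primitives,
\[
 \|\gamma*q-\gamma*\tilde q\|_\infty\le|\gamma|_\sTV\,\|Q-\tilde Q\|_\infty,
\]
so the fixed-point argument closes without an estimate for the difference of two
flows. Third, the flow from time $t$ to time $s$ changes the length element
$\mathrm dx/v(x)$ only by a factor $1+O(|t-s|)$. This gives the $\sL^\infty$ bound and
the strong continuity in time together.

\subsection{Outline}
After some comments on related work, Section~\ref{subsec:defi} fixes the two problems,
the notation and the textbook facts we use. Section~\ref{sec:linear} treats a
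prescribed $\lambda$. Section~\ref{sec:nonlocal} contains the theorem and its proof,
and Section~\ref{sec:concl} lists some questions beyond the reach of the method.

\subsubsection*{Origin of the ingredients}
The notion of solution for \eqref{eq:ode}, its reduction to a Lipschitz ODE by the
coordinate $\int\mathrm dx/v$, the fixed-point mapping and the form of its invariant
set are all due to \cite{KP}. The same coordinate is applied to a local conservation
law in \cite{KP22}. Lipschitz primitives are an established tool for \emph{linear}
equations in one dimension, see Bouchut and James \cite{BJ} and Gusev \cite{Gusev}.
Their results include uniqueness for the linear equation met below, and \cite{Gusev}
also uses the almost-everywhere chain rule for the primitive. In traffic modelling the
primitive is the cumulative vehicle count \cite{Newell}. For nonlocal equations it is
used in \cite{KP26} to identify the singular limit, once well-posedness is known. Our
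contribution is to run the well-posedness proof itself on the primitive. No result of
these papers is assumed.

\subsubsection*{Steps that are no longer required}
With the numbering of the arXiv version of \cite{KP}, the following parts of the
original proof drop out.
\begin{itemize}
\item The stability estimates for \eqref{eq:ode} (Prop.~2.1 and Thm.~2.4 there) and
the inequality for compositions with $\sBV$ functions imported from \cite{CKP}. The
chain rule \eqref{eq:chain} and the integration by parts \eqref{eq:kernel} replace them.
\item The approximation by smooth ODEs, the formula for the derivative of the smooth
flow, and the limit passages that yield bounds and time continuity for this derivative
(Rmks.~3 and~4, Cors.~2.1 and~2.2, Prop.~2.2 there). We use the identity
\eqref{eq:theta} and the usual density argument instead.
\item The separate uniqueness proof by special test functions, which \cite{KP}
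sketches with reference to \cite{KP17}. Here uniqueness comes from the contraction
estimate and the same chain rule.
\end{itemize}

\subsection{Basic definitions}\label{subsec:defi}
For $T>0$ let $\OT\coloneqq(0,T)\times\R$. We write $f(t)$ for $f(t,\cdot)$ and
$\|\cdot\|_\infty$ for the essential supremum over all free variables. Lipschitz
functions need not be bounded. We set
\[
 \ET\coloneqq\sL^\infty\big((0,T);\sW^{1,\infty}(\R)\big)
 =\big\{\lambda\in\sL^\infty(\OT):\ \lambda_x\in\sL^\infty(\OT)\big\}
\]
and choose representatives such that each $\lambda(t)$ is bounded by
$\|\lambda\|_\infty$ and Lipschitz with constant $\|\lambda_x\|_\infty$. The next two
definitions are those of \cite{KP}. The data are specified in
Assumptions~\ref{ass:linear} and~\ref{ass:nonlocal}.

\begin{defi}[Characteristics]\label{defi:char}
Let $\lambda\in\ET$ and $(t,x)\in[0,T]\times\R$. A function
$\xi(t,x;\cdot)\in\sC([0,T])$ \textbf{solves the discontinuous IVP} \eqref{eq:ode}
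with value $x$ at time $t$ if
\begin{equation}\label{eq:char}
 \int_x^{\xi(t,x;\tau)}\frac{\mathrm dy}{v(y)}
 =\int_t^\tau\lambda\big(s,\xi(t,x;s)\big)\dd s\qquad\forall\tau\in[0,T].
\end{equation}
\end{defi}

\begin{defi}[Weak solutions]\label{defi:weak}
A function $q\in\sC([0,T];\sL^1_\loc(\R))\cap\sL^\infty(\OT)$ is a \textbf{weak
solution} of \eqref{eq:main} with initial datum $q_0$ if, for all
$\phi\in\sC^1_{\mathrm c}((-\infty,T)\times\R)$,
\begin{equation}\label{eq:weak}
 \iint_\OT q\,\big(\phi_t+v\,V(\gamma*q)\,\phi_x\big)\dd x\dd t
 +\int_\R q_0(x)\,\phi(0,x)\dd x=0.
\end{equation}
The convolution acts in space.
\end{defi}

\begin{rem}[Textbook tools]
Besides Gr\"onwall's inequality, Banach's fixed-point theorem and basic Lebesgue
integration, we use the following.
\begin{description}
\item[Cauchy--Lipschitz theorem] (\cite[\S1]{Filippov}). Let $b:[0,T]\times\R\to\R$
be bounded, measurable in the first variable and uniformly Lipschitz in the second. For
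each $(t,z_0)$, the equation $z(\tau)=z_0+\int_t^\tau b(s,z(s))\dd s$ has exactly one
solution in $\sC([0,T])$.
\item[Lipschitz calculus] (\cite{EG}). A locally integrable function on a convex open
set has a Lipschitz representative if and only if its distributional gradient is
bounded. That representative is differentiable a.e., with the same gradient. A
bi-Lipschitz map $\Psi$ between open subsets of $\R^n$ preserves null sets in both
directions and obeys the substitution rule. In particular, the classical chain rule
holds a.e.\ for $P\circ\Psi$ whenever $P$ is Lipschitz.
\end{description}
\end{rem}

\section{The discontinuous IVP and the transport of the primitive}\label{sec:linear}
Throughout this section the Lipschitz part $\lambda$ of the velocity is prescribed.

\begin{ass}[Data of the linear problem]\label{ass:linear}
Let $q_0,v\in\sL^\infty(\R)$ with $v\ge\uv$ a.e.\ for some $\uv>0$.
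\end{ass}

We abbreviate
\[
 \ov\coloneqq\|v\|_\infty,\qquad\kappa\coloneqq\ov/\uv,\qquad
 Z(x)\coloneqq\int_0^x\frac{\mathrm dy}{v(y)},\qquad
 Q_0(x)\coloneqq\int_0^xq_0(y)\dd y.
\]
Thus $Z$ is an increasing bijection of $\R$ with Lipschitz constant at most $1/\uv$,
and $Z^{-1}$ has Lipschitz constant at most $\ov$.

\subsection{Existence and uniqueness of characteristics}
In the coordinate $Z$ the IVP is classical, and we read off all we need.

\begin{lem}[The flow]\label{lem:flow}
Let $T>0$, $\lambda\in\ET$ and $\ell\coloneqq\ov\|\lambda_x\|_\infty$. Then
\eqref{eq:char} has exactly one solution for each $(t,x)$. For all $s,t,\tau\in[0,T]$
and $x\ne y$,
\begin{gather}
 \xi\big(s,\xi(t,x;s);\tau\big)=\xi(t,x;\tau),\qquad
 |\xi(t,x;\tau)-\xi(t,x;s)|\le\ov\|\lambda\|_\infty|\tau-s|,\label{eq:group}\\
 \e^{-\ell|t-s|}\le\frac{Z(\xi(t,x;s))-Z(\xi(t,y;s))}{Z(x)-Z(y)}
 \le\e^{\ell|t-s|}.\label{eq:distortion}
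\end{gather}
In particular, $\xi(t,\cdot;s)$ is increasing, is Lipschitz with constant
$\kappa\e^{\ell T}$, and has the inverse $\xi(s,\cdot;t)$. The map
$\Psi(t,y)\coloneqq(t,\xi(0,y;t))$ is a bi-Lipschitz bijection of $[0,T]\times\R$, and
each Lipschitz function $P$ on $[0,T]\times\R$ satisfies
\begin{equation}\label{eq:chain}
 \partial_t(P\circ\Psi)=(P_t+v\lambda P_x)\circ\Psi\qquad\text{a.e.\ in }\OT.
\end{equation}
\end{lem}

\begin{proof}
For $z\coloneqq Z(\xi(t,x;\cdot))$, equation \eqref{eq:char} reads
\[
 z(\tau)=Z(x)+\int_t^\tau\lambda\big(s,Z^{-1}(z(s))\big)\dd s.
\]
The integrand is bounded by $\|\lambda\|_\infty$ and $\ell$-Lipschitz in $z$. The
Cauchy--Lipschitz theorem gives existence, uniqueness and hence \eqref{eq:group}. The
difference $d$ of two distinct solutions never vanishes and satisfies
$|d'|\le\ell|d|$ a.e. So $\ln|d|$ is $\ell$-Lipschitz, which is \eqref{eq:distortion}.

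By these estimates $\Psi$ is Lipschitz. Its inverse $(t,x)\mapsto(t,\xi(t,x;0))$ is
Lipschitz in $x$, and also in $t$ because
\[
 |\xi(t,x;0)-\xi(s,x;0)|=\big|\xi\big(s,\xi(t,x;s);0\big)-\xi(s,x;0)\big|
 \le\kappa\e^{\ell T}\,\ov\|\lambda\|_\infty|t-s|.
\]
The chain rule is therefore valid a.e.\ for compositions with $\Psi$. Applied to
$Z(\xi(0,y;t))=Z(y)+\int_0^t\lambda(\Psi(s,y))\dd s$, it gives
$\partial_t\xi(0,y;t)=(v\lambda)(\Psi(t,y))$ for a.e.\ $(t,y)$. Applied to
$P\circ\Psi$, it then gives \eqref{eq:chain}.
\end{proof}

\subsection{Uniqueness and stability of the transported primitive}
For $\lambda\in\ET$ with flow $\xi$, and for every $t\in[0,T]$, define
\begin{equation}\label{eq:Qq}
 Q^\lambda(t,x)\coloneqq Q_0\big(\xi(t,x;0)\big),\qquad
 q^\lambda(t,x)\coloneqq\partial_xQ^\lambda(t,x)
 =q_0\big(\xi(t,x;0)\big)\,\partial_x\xi(t,x;0),
\end{equation}
the latter for a.e.\ $x$. By Lemma~\ref{lem:flow}, $Q^\lambda$ is Lipschitz, so
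$q^\lambda$ is bounded.

\begin{prop}[The transport equation]\label{prop:transport}
The function $Q^\lambda$ is the unique Lipschitz solution on $[0,T]\times\R$ of
\begin{equation}\label{eq:transport}
 Q_t+v\lambda Q_x=0\quad\text{a.e.\ in }\OT,\qquad Q(0)=Q_0.
\end{equation}
For $\lambda,\tilde\lambda\in\ET$ and $t\in[0,T]$,
\begin{equation}\label{eq:stability}
 \big\|Q^\lambda(t)-Q^{\tilde\lambda}(t)\big\|_\infty
 \le\ov\,\big\|q^{\tilde\lambda}\big\|_\infty
 \int_0^t\|\lambda(s)-\tilde\lambda(s)\|_\infty\dd s.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:chain}, a Lipschitz function $Q$ solves \eqref{eq:transport} if and only
if $Q(\Psi(t,y))=Q_0(y)$ for all $(t,y)$, that is, if and only if $Q=Q^\lambda$.
Consequently $P\coloneqq Q^\lambda-Q^{\tilde\lambda}$ satisfies $P(0)=0$ and
\[
 P_t+v\lambda P_x=v\,(\tilde\lambda-\lambda)\,q^{\tilde\lambda}\qquad\text{a.e.}
\]
Integrating \eqref{eq:chain} in time bounds $|P(\Psi(t,y))|$ by the right-hand side of
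\eqref{eq:stability} for a.e.\ $y$, and by continuity for all $y$. As
$\xi(0,\cdot;t)$ is onto, \eqref{eq:stability} follows.
\end{proof}

\subsection{Boundedness and time continuity of the density}
Both properties come from the infinitesimal form of \eqref{eq:distortion}.

\begin{prop}[Regularity of the density]\label{prop:density}
With $\lambda$ and $\ell$ as in Lemma~\ref{lem:flow},
\[
 \|q^\lambda\|_\infty\le\kappa\e^{\ell T}\|q_0\|_\infty\qquad\text{and}\qquad
 q^\lambda\in\sC\big([0,T];\sL^1_\loc(\R)\big).
\]
\end{prop}

\begin{proof}
Fix $s\in[0,T]$ and put $f\coloneqq vq^\lambda(s)$ and
$\eta_t\coloneqq\xi(t,\cdot;s)$. By \eqref{eq:group},
$Q^\lambda(t)=Q^\lambda(s)\circ\eta_t$. Differentiating in $x$ and multiplying by $v$
gives, a.e.\ in $\R$,
\begin{equation}\label{eq:theta}
 vq^\lambda(t)=\theta_t\cdot(f\circ\eta_t),\qquad
 \theta_t\coloneqq\frac{v\,\eta_t'}{v\circ\eta_t}=\frac{(Z\circ\eta_t)'}{Z'}
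 \in\big[\e^{-\ell|t-s|},\e^{\ell|t-s|}\big],
\end{equation}
where the inclusion is the limit $y\to x$ in \eqref{eq:distortion}. The case $s=0$
yields the bound.

Now let $t\to s$. Then $\theta_t\to1$ in $\sL^\infty(\R)$, and $\eta_t\to\mathrm{id}$
uniformly by \eqref{eq:group}. Since $v\ge\uv$, it remains to see that
$f\circ\eta_t\to f$ in $\sL^1(I)$ for each bounded interval $I$. Let $J$ be a bounded
interval containing $\eta_t(I)$ for all $t\in[0,T]$; in particular $I\subset J$. For
$g\in\sC_{\mathrm c}(\R)$, the Lipschitz bound on $\eta_t^{-1}$ gives
\[
 \|f\circ\eta_t-f\|_{\sL^1(I)}
 \le\big(\kappa\e^{\ell T}+1\big)\|f-g\|_{\sL^1(J)}+\|g\circ\eta_t-g\|_{\sL^1(I)}.
\]
The last term tends to zero as $t\to s$, and $\|f-g\|_{\sL^1(J)}$ can be made
arbitrarily small.
\end{proof}

\begin{rem}[Why lengths are measured with $Z$]
The Euclidean stretching $\eta_t'$ need not tend to $1$ in $\sL^\infty$. For
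$v=1+\chi_{(0,\infty)}$, $\lambda\equiv1$ and $t>s$ it equals $\frac12$ on
$(0,2(t-s))$, whereas $\theta_t\equiv1$.
\end{rem}

\section{Analysis of the nonlocal equation}\label{sec:nonlocal}
We now couple $\lambda$ to the density.

\begin{ass}[Data of the nonlocal problem]\label{ass:nonlocal}
Let Assumption~\ref{ass:linear} hold, let $V\in\sW^{1,\infty}_\loc(\R)$, and let
$\gamma\in\sBV(\R)$. The latter means that $\gamma\in\sL^1(\R)$ and
\[
 |\gamma|_\sTV\coloneqq\sup\Big\{\int_\R\gamma\,\varphi'\dd y:\
 \varphi\in\sC^1_{\mathrm c}(\R),\ \|\varphi\|_\infty\le1\Big\}<\infty.
\]
\end{ass}

\subsection{Reformulation in terms of the primitive}
Two integrations by parts transfer the nonlocal term and the weak formulation to the
primitive.

\begin{lem}[The nonlocal term]\label{lem:kernel}
If $U:\R\to\R$ is bounded and Lipschitz, then
\begin{equation}\label{eq:kernel}
 \|\gamma*U'\|_\infty\le|\gamma|_\sTV\|U\|_\infty.
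\end{equation}
If $p\in\sL^\infty(\R)$, then $\gamma*p$ is Lipschitz and
\begin{equation}\label{eq:kernel2}
 \|\gamma*p\|_\infty\le\|\gamma\|_{\sL^1}\|p\|_\infty,\qquad
 \|(\gamma*p)'\|_\infty\le|\gamma|_\sTV\|p\|_\infty.
\end{equation}
\end{lem}

\begin{proof}
Fix $x$. Mollifying and cutting off $U(x-\cdot)$ gives
$\varphi_n\in\sC^1_{\mathrm c}(\R)$ with $\|\varphi_n\|_\infty\le\|U\|_\infty$ and
$\varphi_n'\to-U'(x-\cdot)$ boundedly a.e. Dominated convergence in
$|\int\gamma\varphi_n'|\le|\gamma|_\sTV\|U\|_\infty$ proves \eqref{eq:kernel}. The
first bound in \eqref{eq:kernel2} is immediate. For the second, apply
\eqref{eq:kernel} to $U(x)=\int_x^{x+h}p$, which has $U'=p(\cdot+h)-p$ and
$\|U\|_\infty\le|h|\,\|p\|_\infty$.
\end{proof}

\begin{lem}[The weak formulation]\label{lem:weak}
Let $q\in\sL^\infty(\OT)$ and $\lambda\coloneqq V(\gamma*q)$, which lies in $\ET$ by
\eqref{eq:kernel2}. Then $q$ satisfies \eqref{eq:weak} if and only if $q=q^\lambda$
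a.e.
\end{lem}

\begin{proof}
Put $Q(t,x)\coloneqq Q_0(x)-\int_0^t(v\lambda q)(s,x)\dd s$. By density it suffices to
test \eqref{eq:weak} with smooth $\phi$. Integrating by parts in $t$, and then in $x$
in the initial term, we find
\[
 \iint_\OT Q\,\phi_{tx}\dd x\dd t
 =\iint_\OT v\lambda q\,\phi_x\dd x\dd t+\int_\R q_0(x)\,\phi(0,x)\dd x.
\]
So \eqref{eq:weak} states that $\iint_\OT(q\,\phi_t+Q\,\phi_{tx})=0$. Each
$\psi\in\sC^\infty_{\mathrm c}(\OT)$ occurs as $\phi_t$ on $\OT$: take
$\phi(t,x)=-\int_t^T\psi(s,x)\dd s$, cut off at negative times. Hence \eqref{eq:weak}
is equivalent to $Q_x=q$ in the sense of distributions on $\OT$.

If $Q_x=q$, then $Q$ has the bounded gradient $(-v\lambda q,q)$. Its Lipschitz
representative solves \eqref{eq:transport}, the initial value being attained because
$|Q-Q_0|\le t\|v\lambda q\|_\infty$ a.e. Proposition~\ref{prop:transport} gives
$Q=Q^\lambda$ and so $q=q^\lambda$. Conversely, if $q=q^\lambda$, integrating
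\eqref{eq:transport} for $Q^\lambda$ in time gives $Q^\lambda=Q$ a.e., and so $Q_x=q$.
\end{proof}

\subsection{Existence, uniqueness and representation}
The time of existence depends on the data through the constants
\[
 R\coloneqq2\kappa\|q_0\|_\infty,\qquad K\coloneqq\ov\,L\,R\,|\gamma|_\sTV,
\]
where $L$ is the Lipschitz constant of $V$ on
$\big[-R\|\gamma\|_{\sL^1},R\|\gamma\|_{\sL^1}\big]$. For $w\in\ET$ we have
$V(w)\in\ET$, and we denote by $\xi_w$ the unique solution of \eqref{eq:char} with
$\lambda=V(w)$.

\begin{theo}[Well-posedness for small times]\label{theo:main}
Let Assumption~\ref{ass:nonlocal} hold and let $T>0$ satisfy $KT\le\ln2$. Then
\eqref{eq:main} has exactly one weak solution
\[
 q\in\sC\big([0,T];\sL^1_\loc(\R)\big)\cap\sL^\infty(\OT)
\]
with initial datum $q_0$. For every $t\in[0,T]$ and a.e.\ $x\in\R$ it is given by
\begin{equation}\label{eq:formula}
 q(t,x)=q_0\big(\xi_w(t,x;0)\big)\,\partial_x\xi_w(t,x;0),
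\end{equation}
where $w$ is the unique element of $\ET$ such that, in $\sL^\infty(\OT)$,
\begin{equation}\label{eq:fixed}
 w(t,x)=\int_\R\gamma\big(x-\xi_w(0,y;t)\big)\,q_0(y)\dd y.
\end{equation}
Moreover, for arbitrary $T>0$ at most one $q\in\sL^\infty(\OT)$ satisfies
\eqref{eq:weak}. If it exists, it has a representative in $\sC([0,T];\sL^1_\loc(\R))$,
given by \eqref{eq:formula} and \eqref{eq:fixed}.
\end{theo}

\begin{proof}
Until the last step, $T>0$ is arbitrary. By \eqref{eq:kernel2},
\[
 F[w]\coloneqq\gamma*q^{V(w)}
\]
defines a mapping $F:\ET\to\ET$. The substitution $z=\xi_w(0,y;t)$ in
$\int_\R\gamma(x-z)\,q^{V(w)}(t,z)\dd z$ shows, by \eqref{eq:Qq}, that $F[w]$ is the
right-hand side of \eqref{eq:fixed}.
\begin{description}
\item[Solutions and fixed points:]
By Lemma~\ref{lem:weak}, $q\in\sL^\infty(\OT)$ satisfies \eqref{eq:weak} if and only if
$q=q^{V(\gamma*q)}$. This holds if and only if $q=q^{V(w)}$ for a fixed point $w$ of
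$F$, and then $w=\gamma*q$. The function $q^{V(w)}$ is given by \eqref{eq:formula}, and
it belongs to $\sC([0,T];\sL^1_\loc(\R))$ by Proposition~\ref{prop:density}. It remains
to show that $F$ has at most one fixed point, and that it has one if $KT\le\ln2$.

\item[Uniqueness:]
Let $w,\tilde w\in\ET$, and let $\Lambda$ be a Lipschitz constant of $V$ on an interval
containing their values. We apply \eqref{eq:kernel} to
$U=Q^{V(w)}(t)-Q^{V(\tilde w)}(t)$ and bound $U$ by \eqref{eq:stability}. This gives
\begin{equation}\label{eq:key}
 \|F[w](t)-F[\tilde w](t)\|_\infty
 \le\ov\,\Lambda\,\big\|q^{V(\tilde w)}\big\|_\infty\,|\gamma|_\sTV
 \int_0^t\|w(s)-\tilde w(s)\|_\infty\dd s.
\end{equation}
By Gr\"onwall's inequality, any two fixed points coincide.

\item[Existence:]
Let $KT\le\ln2$. The set
\[
 B\coloneqq\big\{w\in\ET:\ \|w\|_\infty\le R\|\gamma\|_{\sL^1},\
 \|w_x\|_\infty\le R|\gamma|_\sTV\big\}
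\]
is nonempty and closed in $\sL^\infty(\OT)$. For $w\in B$ and $\lambda=V(w)$ we have
$\ell=\ov\|\lambda_x\|_\infty\le K$, so Proposition~\ref{prop:density} yields
\[
 \big\|q^{V(w)}\big\|_\infty\le\kappa\e^{KT}\|q_0\|_\infty\le R.
\]
Hence $F(B)\subset B$ by \eqref{eq:kernel2}. For $w,\tilde w\in B$, inequality
\eqref{eq:key} with $\Lambda=L$ gives
\[
 \|F[w]-F[\tilde w]\|_\infty\le KT\,\|w-\tilde w\|_\infty.
\]
As $KT\le\ln2<1$, Banach's theorem provides a fixed point.\qedhere
\end{description}
\end{proof}

\begin{rem}[Relation to the original statement]
The part of Theorem~\ref{theo:main} up to \eqref{eq:fixed} is \cite[Thm.~3.1]{KP}, with
an explicit time and without the hypothesis $\gamma\ge0$. No time is lost: in our
notation, the self-mapping condition in the proof in \cite{KP} forces
$KT\le\frac{\ln42}{21}$, which is less than $\ln2$.
\end{rem}

\section{Conclusions and open problems}\label{sec:concl}
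For the primitive, \eqref{eq:main} is a transport equation with Lipschitz solutions,
and its short-time well-posedness reduces to \eqref{eq:theta} and \eqref{eq:key}. We
have not revisited the further results of \cite{KP} on dependence on $v$, on Filippov
solutions and on maximum principles, none of which enters the proof above. The method
leaves three cases untouched: \textbf{1)} factors $v$ that are not bounded away from
zero, for which $Z$ is not Lipschitz, \textbf{2)} rough factors that also depend on
time, and \textbf{3)} several space dimensions, where the density has no scalar
primitive.

\end{document}
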